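\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\HH{\mathbb H}
\def\EE{\mathbb E}
\def\X{\mathcal X}
\def\B{\mathcal B}
\def\L{\mathcal L}
\def\U{\mathcal U}
\def\M{\mathcal M}
\def\rt{\mathrm r_{\mathrm t}}
\def\jj{\mathbf j}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\De{\Delta}

\title{Two-sided estimates for stability radii\\
of time-varying Volterra difference systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
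\maketitle

\begin{abstract}
We study the stability radius $\rt$ of a time-varying (non-convolution) Volterra difference system under memoryless time-varying complex disturbances. The state space is a Banach space, and the input and output spaces are Hilbert. The standard estimate is $\rt\ge 1/\la$, where $\la$ is the norm of the input-output operator minimized over time-dependent weights. We prove an estimate from above with an absolute constant: $\rt\le 2/h$, where $h$ is the Hankel norm minimized over the same weights. It follows that $1\le\rt\la\le4d$ for every system of order $d$, and that $\rt\la\le 6+2\log_2N$ for every system with memory of length $N$. A similar bound holds for exponentially fading memory. We also construct periodic systems with scalar input and output for which $\rt\la\ge\sqrt d/49$. Thus the optimally weighted small-gain test is not exact, even up to a constant factor, and its worst-case loss lies between $\sqrt d/49$ and $4d$. The same bounds hold for the method of quadratic Lyapunov functions.
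\end{abstract}

\section{Introduction}

This paper is concerned with the robustness of exponential stability of the Volterra difference system
\begin{equation}\label{e nom}
x(n+1)=Q(n)x_n,\qquad n\ge0,
\end{equation}
whose coefficients depend on time. Here $x_n=\{x(n+j)\}_{j\le0}$ is the prehistory of the state, and typically $Q(n)x_n=\sum_{j\ge0}Q(n,j)x(n-j)$. The perturbed system has the feedback form
\begin{equation}\label{e per}
x(n+1)=Q(n)x_n+D(n)\De(n)E(n)x_n .
\end{equation}
The operators $D(n)$ and $E(n)$ are known, and the disturbances $\De(n)$ are not. The \emph{stability radius} $\rt$ is the infimum of $\sup_n\|\De(n)\|$ over all disturbances that destroy uniform exponential stability.

For convolution systems, Braverman and Karabash \cite{BK12} estimated $\rt$ from below by $\|L\|^{-1}$, where $L$ is the input-output operator, and from above in terms of the Z-transform of the kernel. In Hilbert spaces their two estimates coincide. When the nominal system itself is time-varying, the Z-transform is not available and only the estimate from below survives. The situation is the same for first order systems, see \cite{WH94,CLMR00,SS04}.

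Hinrichsen, Ilchmann and Pritchard \cite{HIP89}, who introduced stability radii of time-varying differential systems, observed that the inequality $\rt\ge\|L\|^{-1}$ may be strict. They improved it by scalar time-dependent changes of variables, which preserve the radius but replace $L$ by $\theta L\theta^{-1}$. Wirth and Hinrichsen \cite{WH94} developed this scaling technique in discrete time and for several disturbance blocks. The resulting test is
\begin{equation}\label{e test}
\rt\ge1/\la,\qquad \la=\inf_\theta\|\theta L\theta^{-1}\| .
\end{equation}
These works lead to a basic question: \emph{is $1/\la$ equal to the stability radius and, if not, how far from it can it be?}

Converse small-gain theorems are known for \emph{dynamical} disturbances, which can store a signal and release it later. We refer to Jacob's formula \cite{J98} for time-varying systems, and to \cite{MT93,Sh94} for time-invariant systems with several blocks. The disturbances in \eqref{e per} have no memory, so these theorems do not bound $\rt$ from above. In the opposite direction, Treil \cite{T} showed that diagonal scaling can be arbitrarily conservative for \emph{constant} diagonal disturbances of a matrix. That gap falls to at most $2$ once the disturbances may vary in time (Corollary \ref{c conv} below), so it does not answer the question either.

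\emph{Our results are as follows.}
\begin{itemize}
\item For every uniformly exponentially stable system \eqref{e nom} we prove that
\[
1/\la\le\rt\le2/h ,
\]
where $h$ is the optimally weighted norm of the maps from past inputs to future outputs (Theorem \ref{t main}). No periodicity, positivity, compactness or slow variation is assumed, and the number of disturbance blocks is arbitrary. We do not know an earlier estimate from above of this kind.

\item Test \eqref{e test} loses at most the factor $4d$ for systems of order $d$, and at most a factor logarithmic in the length of the memory (Theorem \ref{t gap}).

\item Test \eqref{e test} can lose the factor $\sqrt d/49$, already for periodic systems with one scalar disturbance (Theorem \ref{t ex}). In these examples two identical copies of a system have a much smaller radius than one copy. Hence no quantity that is unchanged by such doubling can approximate $\rt$ within a constant factor. This rules out weighted $\ell^q$-gains and quadratic Lyapunov functions.
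\end{itemize}
The worst-case loss is therefore polynomial in $d$. Its exact exponent, which lies between $1/2$ and $1$, is not determined here.

The estimate from above rests on a way of combining many input-output pairs into a single memoryless disturbance. Each pair is marked by a monomial in auxiliary complex variables, and the Schur algorithm makes the disturbance a bounded analytic function of these variables. The use of the Schur algorithm to construct bounded functions with prescribed square-summable coefficients is taken from Fournier's work on Paley's theorem and Grothendieck's inequality \cite{F79,F81}. The weight is then found by a separation argument in the spirit of \cite{MT93,Sh94}. The examples are obtained by substituting one polynomial into itself many times, as in the amplification of Boolean formulae \cite{V84}.

Section \ref{s def} contains the definitions, and Section \ref{s main} states the three theorems. They are proved in Sections \ref{s proof} and \ref{s ex}. Section \ref{s appl} treats Lyapunov functions, convolution systems with several blocks, differential equations, and real disturbances.

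\section{Notation and basic definitions}\label{s def}

All spaces are complex, $\ZZ^+=\{0,1,\dots\}$, $\ell^q(\U)=\ell^q(\ZZ^+,\U)$, and $1/0=\infty$. Inner products are linear in the first argument, and $\|\cdot\|_1$ applied to an operator is the trace norm.

\subsection{Phase spaces and exponential stability}

Let $\X$ be a Banach space, $\gamma>0$ and $1\le p\le\infty$. The phase space $\B=\B^{p,\gamma}$ consists of the $\X$-valued sequences $\varphi=\{\varphi^{[j]}\}_{j\le0}$ for which $\{e^{\gamma j}|\varphi^{[j]}|\}$ belongs to $\ell^p$, with the corresponding norm. Let $Q(n)\in\L(\B,\X)$. System \eqref{e nom} is \emph{uniformly exponentially stable (UES)} if there are $C,\nu>0$ such that every solution starting at any time $\tau\ge0$ satisfies
\[
|x(n)|_\X\le Ce^{-\nu(n-\tau)}|x_\tau|_\B,\qquad n\ge\tau .
\]
The \emph{input-state operator} $\Gamma$ maps $f$ to the solution of $x(n+1)=Q(n)x_n+f(n)$, $x_0=0$. We use the following Bohl--Perron criterion.

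\begin{theorem}[{\cite{BK10}, see also \cite[Theorem 2.6]{BK12}}]\label{t BP}
System \eqref{e nom} is UES if and only if $\sup_n\|Q(n)\|<\infty$ and $\Gamma$ is bounded on $\ell^2(\X)$.
\end{theorem}

\subsection{Disturbances, Hankel operators and weights}

From now on \eqref{e nom} is UES. The output and input spaces
\[
\U_1=\U_1^1\oplus\dots\oplus\U_1^m,\qquad \U_2=\U_2^1\oplus\dots\oplus\U_2^m
\]
are orthogonal sums of nonzero Hilbert spaces, and the sequences $E(n)\in\L(\B,\U_1)$, $D(n)\in\L(\U_2,\X)$ are bounded. A \emph{disturbance} is a bounded sequence of block diagonal operators $\De(n)$ with blocks $\De(n,i)\in\L(\U_1^i,\U_2^i)$. The case $m=1$ is that of an arbitrary $\De(n)\in\L(\U_1,\U_2)$. We put $|\De|_\infty=\sup_n\|\De(n)\|$ and
\[
\rt=\inf\{|\De|_\infty:\ \text{system \eqref{e per} is not UES}\}.
\]
A pair $s=(n,i)$ is called a \emph{site}, and $v(s)$ is the $i$-th component of $v(n)$. A sequence of operators is identified with the operator of multiplication by it.

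For $x$ vanishing at negative times put $(\mathcal Ex)(n)=E(n)x_n$. Since $|x_n|_\B\le\sum_{j\ge0}e^{-\gamma j}|x(n-j)|$, the operator $\mathcal E$ is bounded from $\ell^2(\X)$ to $\ell^2(\U_1)$. The \emph{input-output operator} is $L=\mathcal E\Gamma D$. It is strictly lower triangular, and for some $M,\nu>0$
\begin{equation}\label{e decay}
(Lv)(n)=\sum_{k<n}L(n,k)v(k),\qquad \|L(n,k)\|\le Me^{-\nu(n-k)} .
\end{equation}
Norms of signals and of operators on signals are $\ell^2$-norms unless stated otherwise. The equations $y=y_0+Lv$, $v=\De y$ have the unique solution $v=R_\De y_0$, where
\[
R_\De=\sum_{j\ge0}\De(L\De)^j .
\]
At each time only finitely many terms of this series are nonzero.

\begin{lemma}\label{l red}
System \eqref{e per} is UES if and only if $R_\De$ is bounded. In particular, $\rt$ depends only on $L$ and the block structure.
\end{lemma}

\begin{proof}
The input-state operator $\Gamma_\De$ of \eqref{e per} satisfies $\Gamma_\De=\Gamma+\Gamma DR_\De\mathcal E\Gamma$ and $R_\De=\De+\De\mathcal E\Gamma_\De D\De$. Apply Theorem \ref{t BP}.
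\end{proof}

\begin{remark}
The radius is the same if stability is understood with respect to the non-fading phase space $c_0(\ZZ^-,\X)$, which is continuously embedded in $\B$. Indeed, stability with respect to that space implies exponential decay of the resolvent matrix, and hence boundedness of $\Gamma_\De$.
\end{remark}

Let $\Pi_\tau$ be the projection onto signals supported in $[0,\tau)$. The \emph{Hankel operators} of the system are
\[
H_\tau=(I-\Pi_\tau)L\Pi_\tau,\qquad\tau\in\ZZ^+ .
\]
A \emph{weight} is a positive function $\theta$ on the sites such that $\theta$ and $1/\theta$ are bounded. Weights commute with disturbances. We define
\[
\la=\inf_\theta\|\theta L\theta^{-1}\|,\qquad
h=\inf_\theta\sup_\tau\|\theta H_\tau\theta^{-1}\| .
\]
Clearly $h\le\la$.

By a \emph{first order system in $\CC^d$} we mean the case $\X=\CC^d$, $Q(n)x_n=A(n)x(n)$, $E(n)x_n=C(n)x(n)$. Then $H_\tau$ factors through the state $x(\tau)$, so $\rank H_\tau\le d$.

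\section{Main results: stability radii of time-varying systems}\label{s main}

\begin{theorem}\label{t main}
Under the assumptions of Section \ref{s def},
\[
\frac1\la\le\rt\le\frac2h .
\]
\end{theorem}

The proof is given in Section \ref{ss main}. For a fixed $c$, each of the conditions $\|\theta L\theta^{-1}\|\le c$ and $\sup_\tau\|\theta H_\tau\theta^{-1}\|\le c$ is a system of linear inequalities for $\theta^2$. So both estimates reduce to convex feasibility problems. The next theorem compares them.

\begin{theorem}\label{t gap}
The radius $\rt$ is finite if and only if $\la>0$. In this case the following statements hold.
\begin{enumerate}
\item[(i)] If $\rank H_\tau\le d$ for all $\tau$, in particular for a first order system in $\CC^d$, then
\[
1\le\rt\la\le4d .
\]
\item[(ii)] If $L(n,k)=0$ unless $N_0\le n-k\le N$, where $1\le N_0\le N$, then
\[
1\le\rt\la\le6+2\log_2(N/N_0).
\]
\item[(iii)] In general, with $M,\nu$ from \eqref{e decay} and an absolute constant $C$,
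\[
1\le\rt\la\le C\ln\Bigl(2+\frac1\nu+\ln\frac M{\nu\la}\Bigr).
\]
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{ss gap}. None of the three bounds can be replaced by a constant.

\begin{theorem}\label{t ex}
For every $r\in(0,1]$ there is an $N$-periodic UES first order system in $\CC^d$ with $\U_1=\U_2=\CC$,
\[
d\le2400\,r^{-2},\qquad \ln N\le Cr^{-2}\ln(2/r),\qquad L(n,k)=0\ \text{ for } n-k>2N,
\]
where $C$ is an absolute constant, that has the following properties.
\begin{enumerate}
\item[(i)] Its stability radius is at least $1$.
\item[(ii)] The direct sum of two copies of the system, with disturbances $\De(n)\in\L(\CC^2)$, has stability radius at most $r$.
\item[(iii)] $\|\theta L\theta^{-1}\|_{\ell^q\to\ell^q}\ge1/r$ for every $q\in[1,\infty]$ and every positive sequence $\theta$ with $\liminf_n n^{-1}\ln\theta(n)\ge0$. In particular, $\la\ge1/r$.
\end{enumerate}
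\end{theorem}

The proof is given in Section \ref{s ex}.

\begin{corollary}\label{c order}
The supremum of $\rt\la$ over first order systems in $\CC^d$ with $\la>0$ lies between $\sqrt d/49$ and $4d$. For large $N$, its supremum over scalar equations
\begin{equation}\label{e scalar}
x(n+1)=\De(n)\sum_{j=0}^{N-1}E(n,j)x(n-j)
\end{equation}
with $\la>0$ lies between $c\sqrt{\ln N/\ln\ln N}$ and $6+2\log_2N$, where $c>0$ is an absolute constant.
\end{corollary}

\begin{proof}
The estimates from above are contained in Theorem \ref{t gap}. For $d\ge2400$ use Theorem \ref{t ex} with $r=\sqrt{2400/d}$, adding zero coordinates if necessary. For smaller $d$ use $\rt\la\ge1$. Equation \eqref{e scalar} corresponds to $Q=0$, $D=1$ and $L(n,k)=E(n,n-1-k)$. So it realizes every bounded scalar $L$ with memory at most $N$. It remains to use Lemma \ref{l red} and Theorem \ref{t ex} with $r^{-2}$ a small multiple of $\ln N/\ln\ln N$.
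\end{proof}

If the coefficients $E(n,j)$ in \eqref{e scalar} do not depend on $n$, then $\rt\la=1$ by \cite[Theorem 4.3]{BK12}. The loss is thus caused by the time dependence of the known coefficients.

\section{Proofs of Theorems \ref{t main} and \ref{t gap}}\label{s proof}

\subsection{A uniform bound for the closed loop}

\begin{lemma}\label{l unif}
If $0<r<\rt$, there is $C_r<\infty$ such that $\|R_\De\|\le C_r$ for all finitely supported disturbances with $|\De|_\infty\le r$.
\end{lemma}

\begin{proof}
Let $c(\tau)$ be the supremum of $\|R_\De\|$ over those of these disturbances that vanish on $[0,\tau)$. Suppose that $c(\tau)=\infty$ for every $\tau$. Then there are disjoint finite intervals $I_k$ and disturbances $\De_k$ supported in $I_k$ with $|\De_k|_\infty\le r$ and $\|R_{\De_k}\|\ge k$. Put $\De=\sum_k\De_k$. Since $L$ is triangular, the compression of $R_\De$ to $I_k$ equals $R_{\De_k}$. Hence $R_\De$ is unbounded, which contradicts Lemma \ref{l red}.

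So $c(\tau)<\infty$ for some $\tau$. Split a disturbance into its parts $\De_-$ on $[0,\tau)$ and $\De_+$ on $[\tau,\infty)$. Then
\[
R_\De=R_{\De_-}+R_{\De_+}+R_{\De_+}LR_{\De_-},\qquad
\|R_{\De_-}\|\le\sum_{j<\tau}r^{j+1}\|L\|^j .
\]
Therefore $c(0)<\infty$.
\end{proof}

\subsection{Analytic families of disturbances}

For vector-valued functions of $\zeta=(\zeta_1,\dots,\zeta_J)$ analytic near $0$, we write $F\equiv G$ if $F$ and $G$ have the same Taylor coefficient at every square-free monomial, including the constant one. This relation is preserved by sums and products. The first lemma is a Hilbert space form of the Schur algorithm, cf.\ \cite{F79,F81}.

\begin{lemma}\label{l Schur}
Let $b_0,\dots,b_J$ be vectors in a Hilbert space with $\sum_j|b_j|^2\le1/2$. Then there is a function $F$, analytic in a neighborhood of the closed unit polydisc and satisfying $|F|\le1$ on this polydisc, such that
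\[
F\equiv b_0+\zeta_1b_1+\zeta_1\zeta_2b_2+\dots+\zeta_1\cdots\zeta_Jb_J .
\]
\end{lemma}

\begin{proof}
We use induction on $J$. For $J=0$ take $F=b_0$. For $J\ge1$ put $t=1-|b_0|^2\ge1/2$, let $P$ be the orthogonal projection onto $\CC b_0$, and define
\[
\Phi(w)=\frac{b_0+Pw+\sqrt t\,(I-P)w}{1+\langle w,b_0\rangle}.
\]
Direct calculation gives $1-|\Phi(w)|^2=t(1-|w|^2)|1+\langle w,b_0\rangle|^{-2}$. So $\Phi$ is analytic near the closed unit ball and maps this ball into itself. Moreover, $\Phi(0)=b_0$, and $S:=\Phi'(0)=tP+\sqrt t\,(I-P)$ satisfies $\|S^{-1}\|\le1/t$. Hence
\[
\sum_{j\ge1}|S^{-1}b_j|^2\le\frac{t-1/2}{t^2}\le\frac12 .
\]
Let $F_1(\zeta_2,\dots,\zeta_J)$ be given by the induction hypothesis for $S^{-1}b_1,\dots,S^{-1}b_J$, and put $F=\Phi(\zeta_1F_1)$. The nonlinear terms of $\Phi$ contribute multiples of $\zeta_1^2$. Therefore $F\equiv b_0+\zeta_1SF_1$, as required.
\end{proof}

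The next statement is the key step. It says that if a family of Hankel outputs dominates the corresponding inputs at every site, in the sense of sums of squares, then one memoryless disturbance reproduces the total energy of these inputs.

\begin{proposition}\label{p key}
Let $r>0$ and $0\le\tau_1\le\dots\le\tau_J$. For $1\le\alpha\le J$ let $v_\alpha$ be an input supported in $[0,\tau_\alpha)$, and put $y_\alpha=H_{\tau_\alpha}v_\alpha$. Let $y_0\in\ell^2(\U_1)$, and assume that
\begin{equation}\label{e dom}
\sum_{\alpha=1}^J|v_\alpha(s)|^2\le\frac{r^2}4\sum_{\alpha=0}^J|y_\alpha(s)|^2
\qquad\text{for every site } s.
\end{equation}
Then there is a finitely supported disturbance $\De$ with $|\De|_\infty\le r$ and
\[
\|R_\De y_0\|^2\ge\sum_{\alpha=1}^J\|v_\alpha\|^2 .
\]
\end{proposition}

\begin{proof}
Put $v_0=0$. For $0\le\alpha\le\beta\le J$ write $\zeta^{(\alpha,\beta]}=\zeta_{\alpha+1}\cdots\zeta_\beta$, the empty product being $1$.

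\emph{Step 1: the family $\De(\cdot\,;\zeta)$.} Fix a site $s=(n,i)$, and let $g=g(n)$ be the number of indices $\alpha\ge1$ with $\tau_\alpha\le n$. Then
\[
y_\alpha(s)=0\ \text{ for }\alpha>g,\qquad v_\beta(s)=0\ \text{ for }\beta\le g .
\]
If all $v_\beta(s)$ vanish, put $\De(s;\zeta)=0$. Otherwise $g<J$ and $Y:=(\sum_{\alpha\le g}|y_\alpha(s)|^2)^{1/2}>0$. By \eqref{e dom}, Lemma \ref{l Schur} gives a $\U_2^i$-valued function $F(\zeta_{g+2},\dots,\zeta_J)$, bounded by $1$, such that
\[
F\equiv\frac{\sqrt2}{rY}\sum_{\beta>g}\zeta^{(g+1,\beta]}v_\beta(s).
\]
We apply the lemma once more, in the dual of $\U_1^i$ and with the variables in the order $\zeta_g,\dots,\zeta_1$. It gives a function $G$, bounded by $1$, such that
\[
G\equiv\frac1{\sqrt2\,Y}\sum_{\alpha\le g}\zeta^{(\alpha,g]}\langle\,\cdot\,,y_\alpha(s)\rangle .
\]
Define $\De(s;\zeta)u=r\zeta_{g+1}\,(G(\zeta)u)\,F(\zeta)$. Then $\|\De(s;\zeta)\|\le r$ on the closed polydisc, and
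\begin{equation}\label{e De}
\De(s;\zeta)\equiv Y^{-2}\sum_{\alpha\le g<\beta}\zeta^{(\alpha,\beta]}\,
\langle\,\cdot\,,y_\alpha(s)\rangle\,v_\beta(s).
\end{equation}
All these disturbances vanish for $n\ge\tau_J$.

\emph{Step 2: Taylor coefficients of the closed loop.} Let $v(\cdot\,;\zeta)=R_{\De(\cdot\,;\zeta)}y_0$ and $y(\cdot\,;\zeta)=y_0+Lv(\cdot\,;\zeta)$. We claim that
\begin{equation}\label{e claim}
\text{the coefficient of $\zeta^{(0,\beta]}$ in $v(s;\zeta)$ equals $v_\beta(s)$},\qquad0\le\beta\le J .
\end{equation}
Assume this for all times less than $n$, and let $s=(n,i)$, $g=g(n)$. If all $v_\beta(s)$ vanish, \eqref{e claim} is trivial. Otherwise \eqref{e De} holds, and we use two facts about $y(s;\zeta)$.

First, for $\alpha\le g$ its coefficient at $\zeta^{(0,\alpha]}$ is $y_\alpha(s)$. Indeed, by the induction hypothesis this coefficient is $y_0(s)$ for $\alpha=0$ and $(Lv_\alpha)(s)$ for $1\le\alpha\le g$. The latter equals $y_\alpha(s)$ because $\tau_\alpha\le n$.

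Second, a square-free monomial that occurs in $y(s;\zeta)$ and does not contain $\zeta_{g+1}$ involves only $\zeta_1,\dots,\zeta_g$. Indeed, $y=\sum_j(L\De)^jy_0$, and the function $g(\cdot)$ is nondecreasing. So by \eqref{e De} at earlier times, the monomial is a product of factors $\zeta^{(\alpha,\beta]}$ with $\alpha\le g$. Any such factor with $\beta>g$ contains $\zeta_{g+1}$.

Now consider $v(s;\zeta)=\De(s;\zeta)y(s;\zeta)$. Every monomial in \eqref{e De} contains $\zeta_{g+1}$, which proves \eqref{e claim} for $\beta\le g$. Let $\beta>g$. By the second fact, $\zeta^{(0,\beta]}$ arises only as the product of $\zeta^{(\alpha,\beta]}$ from $\De(s;\zeta)$ and $\zeta^{(0,\alpha]}$ from $y(s;\zeta)$, where $\alpha\le g$. By the first fact, its coefficient is
\[
Y^{-2}\sum_{\alpha\le g}|y_\alpha(s)|^2\,v_\beta(s)=v_\beta(s).
\]

\emph{Step 3: the choice of $\zeta$.} The monomials $\zeta^{(0,\beta]}$ are distinct. By \eqref{e claim} and Parseval's identity, the mean of $\|v(\cdot\,;\zeta)\|^2$ over the torus $|\zeta_1|=\dots=|\zeta_J|=1$ is at least $\sum_\beta\|v_\beta\|^2$. Take a point of the torus at which this continuous function is not less than its mean.
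\end{proof}

\subsection{Proof of Theorem \ref{t main}: construction of the weight}\label{ss main}

If $|\De|_\infty\|\theta L\theta^{-1}\|<1$ for a weight $\theta$, then the series for $\theta R_\De\theta^{-1}$ converges in norm. By Lemma \ref{l red}, this gives the standard inequality $\rt\ge1/\la$. In particular, $\rt>0$.

Let $0<r<\rt$. Consider the convex cone $\mathcal K$ of all summable real functions on the sites that have the form
\[
\phi(s)=\sum_{\alpha=1}^J\Bigl(|(H_{\tau_\alpha}v_\alpha)(s)|^2-\frac4{r^2}|v_\alpha(s)|^2\Bigr),
\qquad v_\alpha=\Pi_{\tau_\alpha}v_\alpha .
\]
Let $\phi_+$ and $\phi_-$ be the positive and negative parts of such a function. Order the $\tau_\alpha$ increasingly and choose $y_0$ with $|y_0(s)|^2=\phi_-(s)$. Then \eqref{e dom} holds, so Proposition \ref{p key} and Lemma \ref{l unif} give $\sum_\alpha\|v_\alpha\|^2\le C_r^2\sum_s\phi_-(s)$. Consequently,
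\begin{equation}\label{e cone}
\sum_s\phi_+(s)\le\|L\|^2\sum_\alpha\|v_\alpha\|^2\le K\sum_s\phi_-(s),
\qquad K:=\max\{1,C_r^2\|L\|^2\}.
\end{equation}

Let $W$ be the set of functions $w$ on the sites with $1\le w\le K$. It is convex and weak$^*$ compact in $\ell^\infty$. Inequality \eqref{e cone} says that $\min_{w\in W}\sum_sw(s)\phi(s)\le0$ for each $\phi\in\mathcal K$. By the minimax theorem, there is a single $w\in W$ with $\sum_sw(s)\phi(s)\le0$ for all $\phi\in\mathcal K$. For the weight $\theta=\sqrt w$ this means that
\[
\|\theta H_\tau v\|\le\frac2r\|\theta v\|\qquad\text{for all $\tau$ and $v$}.
\]
So $h\le2/r$ for every $r<\rt$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{t gap}: from Hankel operators to the input-output operator}\label{ss gap}

For time-invariant systems, the next lemma is the classical bound of the gain by twice the sum of the Hankel singular values \cite{G84}. We need it for arbitrary triangular operators.

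\begin{lemma}\label{l nuc}
If $A:\ell^2(\U_2)\to\ell^2(\U_1)$ is bounded and strictly lower triangular, then
\[
\|A\|\le2\sup_\tau\|(I-\Pi_\tau)A\Pi_\tau\|_1 .
\]
\end{lemma}

\begin{proof}
To estimate $\langle Av,y\rangle$ for finitely supported $v$ and $y$, we may compress $A$ to one-dimensional subspaces containing the vectors $v(n)$ and $y(n)$. This does not increase the trace norms. So assume that $A$ is a scalar matrix with indices $0,\dots,N-1$.

For positive definite matrices $P$ and $Z$ put
\[
S=(P^{1/2}ZP^{1/2})^{1/2},\qquad F(P,Z)=\tr S=\|Z^{1/2}P^{1/2}\|_1,\qquad X(P,Z)=P^{-1/2}SP^{-1/2}.
\]
The function $F$ is symmetric and nondecreasing in each argument. The matrix $X(P,Z)$ is the unique positive definite solution of $XPX=Z$, and so $X(Z,P)=X(P,Z)^{-1}$. We first show that
\begin{equation}\label{e mean}
Z-Z'\le2F(P,Z)\,[X(P,Z)-X(P,Z')]\qquad\text{if }0<Z'\le Z .
\end{equation}
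Let $S'$ correspond to $Z'$. The square root is operator monotone, so $B:=S-S'\ge0$. Also
\[
0\le S^2-S'^2=\tfrac12\,[B(S+S')+(S+S')B].
\]
For $\ep>0$ it follows that
\[
\tr[(B+\ep I)^{-1}(S^2-S'^2)]=\tr[B(B+\ep I)^{-1}(S+S')]\le2\tr S .
\]
The norm of a nonnegative matrix is at most its trace, so $S^2-S'^2\le2(\tr S)(B+\ep I)$. Letting $\ep\to0$ and multiplying by $P^{-1/2}$ on both sides, we get \eqref{e mean}.

Let $e_n$ be the standard basis vectors, $b_n=Ae_n$, and $\delta>0$. For $0\le n\le N$ put
\[
P_n=\delta I+A\Pi_nA^*,\qquad Z_n=\delta I+(I-\Pi_n),\qquad\kappa=2\max_nF(P_n,Z_n).
\]
Write $X_n=X(P_n,Z_n)$ and $X_n'=X(P_n,Z_{n+1})$. We apply \eqref{e mean} twice, the second time with the roles of $P$ and $Z$ exchanged:
\[
e_ne_n^*\le\kappa(X_n-X_n'),\qquad b_nb_n^*\le\kappa\bigl(X_{n+1}^{-1}-(X_n')^{-1}\bigr).
\]
The second inequality says that the block row $X_{n+1}^{1/2}\,[(X_n')^{-1/2},\ \kappa^{-1/2}b_n]$ is a contraction. The vectors $u_n=A\Pi_nv$ satisfy $u_{n+1}=u_n+b_nv(n)$ and $e_n^*u_n=(Av)(n)$. Therefore
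\begin{align*}
\langle X_{n+1}u_{n+1},u_{n+1}\rangle&\le\langle X_n'u_n,u_n\rangle+\kappa|v(n)|^2\\
&\le\langle X_nu_n,u_n\rangle-\kappa^{-1}|(Av)(n)|^2+\kappa|v(n)|^2 .
\end{align*}
Since $u_0=0$, summation over $n$ gives $\|Av\|\le\kappa\|v\|$. Finally, $F(P_n,Z_n)\to\|(I-\Pi_n)A\Pi_n\|_1$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t gap}]
If $\la=0$, then $\rt=\infty$ by Theorem \ref{t main}. Let $\la>0$. We bound $\la$ by multiples of $h$. Then Theorem \ref{t main} gives the three estimates, and the bound obtained in (iii) also shows that $h>0$ and $\rt<\infty$.

\textbf{(i)} Lemma \ref{l nuc} applied to $\theta L\theta^{-1}$ gives $\la\le2dh$.

\textbf{(ii)} We use the usual dyadic decomposition of a triangular matrix, cf.\ \cite{KP70}. Fix an integer $J\ge0$ and write
\begin{equation}\label{e dyad}
L=\sum_{l=1}^JA_l+\sum_{j\ge1}B_j .
\end{equation}
Here $A_l$ keeps the entries $L(n,k)$ for which $k$ and $n$ lie in the left and right halves of one dyadic interval of length $2^l$, and $B_j$ keeps those with $\lfloor n/2^J\rfloor-\lfloor k/2^J\rfloor=j$. Each term is an orthogonal direct sum of submatrices of Hankel operators. So its $\theta$-weighted norm is at most $h_\theta:=\sup_\tau\|\theta H_\tau\theta^{-1}\|$.

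Take $J=\lceil\log_2N\rceil$. Then $B_j=0$ for $j\ge2$, and $A_l=0$ for $2^l\le N_0$. At most $3+\log_2(N/N_0)$ terms remain. Hence $\la\le(3+\log_2(N/N_0))\,h$.

\textbf{(iii)} Since $\la\le\|L\|\le M/\nu$, the number $\Lambda=2+1/\nu+\ln(M/(\nu\la))$ is at least $2$. Put $t=1/\Lambda$ and choose $J$ with $\Lambda^2\le2^J<2\Lambda^2$. By \eqref{e decay},
\[
\|A_l\|\le M/\nu,\qquad\|B_j\|\le(M/\nu)\,e^{-\nu(j-1)2^J}.
\]
For every term $A$ of \eqref{e dyad}, the three lines theorem applied to $z\mapsto\theta^zA\theta^{-z}$ gives $\|\theta^{1-t}A\theta^{t-1}\|\le h_\theta^{1-t}\|A\|^t$. We have $t\nu2^J\ge1$ and $(M/\nu)^t\le e\la^t$. Summing and taking the infimum over $\theta$, we obtain
\[
\la\le e(J+2)\,h^{1-t}\la^t,\qquad\text{that is,}\qquad
\la\le[e(J+2)]^{1+1/(\Lambda-1)}\,h .
\]
As $J\le1+2\log_2\Lambda$, the last factor in front of $h$ is at most an absolute constant times $\ln\Lambda$.
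\end{proof}

\section{Proof of Theorem \ref{t ex}: repeated substitution}\label{s ex}

\subsection{Circuits and their quaternionic values}

A \emph{circuit} of length $N$ and width at most $d$ is a product
\begin{equation}\label{e circ}
f(z)=(A_N+b_Nz_Nc_N)\cdots(A_1+b_1z_1c_1).
\end{equation}
Here $A_j$ is a complex $d_j\times d_{j-1}$ matrix, $b_j$ is a column, $c_j$ is a row, $d_j\le d$, and $d_0=d_N=1$. Constant factors ($b_j=0$) are allowed. A circuit will serve as one period of a system, with $z_j$ as the values of the disturbance. We put $\|f\|=\max\{|f(z)|:z_j\in\CC,\ |z_j|\le1\}$.

Let $\HH=\CC\oplus\CC\jj$ be the quaternions, so that $\jj^2=-1$ and $\jj a=\bar a\jj$ for $a\in\CC$. Denote by $f[r]\in\HH$ the value of \eqref{e circ} when every $z_j$ equals $r\jj$. We look for a circuit with $\|f\|<1<|f[r]|$.

\subsection{The amplifying polynomial}

Put $\ep=1/10$, let $T\ge3$ be an integer, and let
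\[
\Omega=\{(k,a,i):\ 1\le k\le T,\ \ a\in\CC,\ a^T=\ep^T,\ \ 1\le i\le T\}.
\]
We order $\Omega$ lexicographically, using any fixed order of the $T$ values of $a$. The symbol $\EE$ denotes the average over $\Omega$, and $\EE_k$ the average over the points with first coordinate $k$. For a function $u$ on $\Omega$ with complex or quaternionic values, define
\begin{equation}\label{e M}
(\M u)(k,a,i)=2a\,\EE_{k-1}[u]+a^2\,\EE_{k-1}[a^{-1}u]-a\,u(k,a,i-1).
\end{equation}
Inside an average, $a$ stands for the coordinate function. Terms with an index outside $\{1,\dots,T\}$ are zero. The operator $\M$ is strictly lower triangular, and its norm is at most $4\ep=2/5$ both in $L^\infty(\Omega)$ and in $L^2(\Omega,\EE)$. For a function $z$ on $\Omega$ put
\begin{equation}\label{e g}
g(z)=\EE u,\qquad\text{where}\quad u=zy,\quad y=1+\M u .
\end{equation}

\begin{lemma}\label{l amp}
There are absolute constants $C_0$ and $T_0$ such that for $T\ge T_0$ the following statements hold.
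\begin{enumerate}
\item[(i)] $|g(z)|\le1+C_0T^{-1/2}$ for every complex function $z$ with $|z|\le1$.
\item[(ii)] If $z$ is the constant $\rho\jj$ with $0<\rho\le1$, then $g(z)=\rho'\jj$ with a real $\rho'\ge\rho+\rho^3/200$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} All constants in the $O$-terms below are absolute. By \eqref{e g}, $|u|\le|y|\le5/3$. Put $\omega=g(z)$. We may assume that $1\le|\omega|\le5/3$. The idea is to compare $y$ with the function
\[
\psi=1+\omega a,\qquad5/6\le|\psi|\le7/6 .
\]
The transpose of $\M$ with respect to the bilinear form $\EE[uv]$ is
\[
(\M'v)(k,a,i)=2\,\EE_{k+1}[av]+a^{-1}\EE_{k+1}[a^2v]-a\,v(k,a,i+1).
\]
Consider the residuals
\[
\delta_1=1+\omega\M\psi-\psi,\qquad\delta_2=1+\omega\M'\psi^{-1}-\psi^{-1}.
\]
Both are $O(1)$ everywhere. Since $\EE_k\psi=1$ and $\EE_k[a^{-1}\psi]=\omega$, we have $\M\psi=a$ and $\delta_1=0$ when $k,i>1$. Next, $|\omega a|\le1/6$ and $\EE_k[a^l]=0$ for $0<l<T$. So expansion of $\psi^{-1}$ in a geometric series shows that $\EE_k[a\psi^{-1}]$ and $\EE_k[a^2\psi^{-1}]$ are $O(6^{-T})$. As $1-\omega a\psi^{-1}=\psi^{-1}$, this gives $\delta_2=O(6^{-T})$ when $k,i<T$. Thus
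\[
\|\delta_1\|_{L^2}+\|\delta_2\|_{L^2}=O(T^{-1/2}).
\]

Write $u=\omega\psi(1+\xi)$ and $y=\psi(1+\eta)$. Then $|1+\xi|\le2$ and $|1+\eta|\le2$. From $\EE u=\omega$ and $\EE\psi=1$ we get $\EE[\psi\xi]=0$. The equation $y=1+\M u$ becomes
\[
\eta=\psi^{-1}\delta_1+\omega\psi^{-1}\M(\psi\xi).
\]
Since $\frac53\cdot\frac65\cdot\frac25\cdot\frac76=\frac{14}{15}<1$, it follows that $\|\eta\|_{L^2}\le\|\xi\|_{L^2}+O(T^{-1/2})$. It also follows that
\[
\EE\eta=\EE[\psi^{-1}\delta_1]+\EE[\psi\xi(\psi^{-1}-1+\delta_2)]=\EE\xi+O(T^{-1/2}).
\]
These two relations and the inequality $|u|\le|y|$ give
\[
|\omega|^2\,\EE|1+\xi|^2\le\EE|1+\eta|^2\le\EE|1+\xi|^2+O(T^{-1/2}).
\]
Finally, $\EE[\psi(1+\xi)]=1$ implies $\EE|1+\xi|^2\ge(6/7)^2$. Hence $|\omega|^2\le1+O(T^{-1/2})$.

\textbf{(ii)} Now $u=\sum_{l\ge0}(\rho\jj\M)^l(\rho\jj)$, and the sum is finite. For a real function $w=w(k,i)$ put
\[
(Pw)(k,i)=\EE_{k-1}w,\qquad(Sw)(k,i)=w(k,i-1).
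\]
Since $T\ge3$, the functions $a^{-1}$, $\bar a$ and $a^{-1}\bar a$ have mean zero in $a$. So \eqref{e M} gives
\[
\jj\M(w\jj)=-\bar a\,(2P-S)w,\qquad\jj\M(-\bar aw)=\ep^2(Sw)\,\jj .
\]
Therefore the terms of $u$ with odd $l$ have mean zero, and $g(z)=\rho'\jj$, where
\[
\rho'=\rho\sum_{l\ge0}(\ep\rho)^{2l}\,\EE[V^l1],\qquad V=S(2P-S).
\]
We have $|V^l1|\le3^l$, and $V1=1$ when $k\ge2$, $i\ge3$. So $\EE[V1]\ge0.6$ for large $T$. On the other hand, $\sum_{l\ge2}3^l(\ep\rho)^{2l-2}\le0.09/0.97<0.1$. Hence $\rho'\ge\rho+\ep^2\rho^3/2$.
\end{proof}

\begin{lemma}\label{l sub}
Let $f$ be a circuit of length $N$ and width at most $d$. Substitute for each of the $T^3$ variables of $g$ a copy of $f$ with its own variables. The result is a circuit of length at most $3T^3N$ and width at most $d+6$. Its value at $r\jj$ is the value of $g$ at the constant function $f[r]$.
\end{lemma}

\begin{proof}
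Given an input $x$, we solve $u=z(x+\M u)$ point by point in the order of $\Omega$. At a point $(k,a,i)$ we store six numbers: $x$, the partial sum for $\EE u$, the two averages $\EE_{k-1}[u]$ and $\EE_{k-1}[a^{-1}u]$, and the partial sums for $\EE_k[u]$ and $\EE_k[a^{-1}u]$. A seventh coordinate holds $(x+\M u)(k,a,i)$. A copy of $f$ turns it into $u(k,a,i)$, using at most $d$ coordinates and leaving the other six unchanged.

By \eqref{e M}, one constant matrix then updates the six numbers and forms the input for the next point. After the last point it outputs $\EE u$ instead. With one initial matrix, the length is $T^3(N+1)+1\le3T^3N$. All matrices act by left multiplication, so the same computation is valid over $\HH$.
\end{proof}

\subsection{Completion of the proof}

\emph{Step 1: the circuit.} Fix $r\in(0,1]$ and choose $T\ge T_0$ with $C_0T^{-1/2}\le r^2/800$ and $T=O(r^{-4})$. Let $f_0(z)=z_1$. Define $f_{l+1}$ by substituting $f_l$ into $g$ as in Lemma \ref{l sub} and dividing by $1+r^2/800$. Then $f_l(0)=0$, and $\|f_l\|\le1$ by Lemma \ref{l amp}(i).

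We have $f_0[r]=r\jj$. If $f_l[r]=\rho_l\jj$ with $r\le\rho_l\le1$, then Lemma \ref{l amp}(ii) gives $f_{l+1}[r]=\rho_{l+1}\jj$, where
\[
\rho_{l+1}\ge\rho_l\,\frac{1+\rho_l^2/200}{1+\rho_l^2/800}\ge\rho_l\Bigl(1+\frac{\rho_l^2}{400}\Bigr),
\qquad\text{and so}\qquad\rho_{l+1}^{-2}\le\rho_l^{-2}-\frac1{400}.
\]
Thus $\rho_l>1$ for some $l\le400r^{-2}-399$. Multiplying this $f_l$ by a constant slightly less than $1$, we obtain a circuit $f$ with
\begin{equation}\label{e final}
f(0)=0,\qquad\|f\|<1,\qquad f[r]=\rho\jj,\quad\rho>1 .
\end{equation}
Its width is at most $d=1+6l\le2400r^{-2}$, and its length satisfies $\ln N\le l\ln(3T^3)\le Cr^{-2}\ln(2/r)$.

\emph{Step 2: the system and statement (i).} Pad the matrices of $f$ with zeros to dimension $d$. For $n\equiv j-1\pmod N$ put $A(n)=A_j$, $D(n)=b_j$, $C(n)=c_j$. The transition matrix of the perturbed system from time $kN$ to time $(k+1)N$ is $f(z)e_1e_1^*$, where $z$ lists the values of $\De$ on this period and $e_1$ is the first basis vector. By \eqref{e final}, the system is UES whenever $|\De|_\infty\le1$. Since $f(0)=0$, the nominal transition matrix over a period vanishes, and so $L(n,k)=0$ for $n-k>2N$.

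\emph{Step 3: statement (ii).} Consider the $\HH^d$-valued solution of
\begin{equation}\label{e quat}
x(n+1)=A(n)x(n)+D(n)v(n),\quad y(n)=C(n)x(n),\quad v(n)=r\jj y(n),\quad x(0)=e_1 .
\end{equation}
Then $x(N)=e_1\rho\jj$. The equations commute with right multiplication by quaternions, so
\[
x(n+N)=x(n)\rho\jj,\qquad v(n+N)=v(n)\rho\jj .
\]
Identify $\alpha+\beta\jj\in\HH$ with $(\alpha,\beta)\in\CC^2$. Complex matrices act separately on the two components. So $(x,v,y)$ is an exponentially growing trajectory of two copies of the system, with $|v(n)|=r|y(n)|$. Choose $\De(n)\in\L(\CC^2)$ of norm at most $r$ with $\De(n)y(n)=v(n)$. This proves (ii).

\emph{Step 4: statement (iii).} Suppose that $\kappa:=\|\theta L\theta^{-1}\|_{\ell^q\to\ell^q}<1/r$. This operator has the same norm on $\ell^q(\CC^2)$. Indeed, for $w\in\CC^2$ and $q<\infty$, the number $|w|^q$ is a fixed multiple of the mean of $|\langle w,\sigma\rangle|^q$ over unit vectors $\sigma$; for $q=\infty$ take the supremum over $\sigma$.

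In \eqref{e quat} we have $y=y_0+Lv$, where the free response $y_0$ is finitely supported. Since $L$ is triangular, for every $\tau$
\[
\|\Pi_\tau\theta v\|_{\ell^q}\le r\|\theta y_0\|_{\ell^q}+r\kappa\|\Pi_\tau\theta v\|_{\ell^q}.
\]
Hence $\theta v$ is bounded. But $v(n_0)\ne0$ for some $n_0$, because otherwise $x(N)=0$. Then $|v(n_0+kN)|=\rho^k|v(n_0)|$, which contradicts the assumption on $\theta$. \qed

\section{Applications and examples}\label{s appl}

\subsection{Quadratic Lyapunov functions}

A first order system in $\CC^d$ is \emph{quadratically stable at level $\rho>0$} if there are Hermitian forms $V_n$ and constants $\delta,C_1>0$ such that
\begin{equation}\label{e Lyap}
\delta|x|^2\le V_n(x)\le C_1|x|^2,\qquad
V_{n+1}\bigl(A(n)x+D(n)\De C(n)x\bigr)\le V_n(x)-\delta|x|^2
\end{equation}
for all $n$, all $x$, and all block diagonal $\De$ with $\|\De\|\le\rho$.

\begin{corollary}
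Every UES first order system in $\CC^d$ is quadratically stable at every level $\rho<\rt/(4d)$. The system of Theorem \ref{t ex}, for which $\rt\ge1$, is not quadratically stable at level $r$.
\end{corollary}

\begin{proof}
By Theorem \ref{t gap}, there is a weight with $\rho\|\theta L\theta^{-1}\|<1$. Put
\[
V_n(x)=\sup_{v\in\ell^2}\sum_{k\ge n}\bigl(\rho^2|(\theta y)(k)|^2+\delta|x(k)|^2-|(\theta v)(k)|^2\bigr),
\]
where $x(\cdot)$ and $y(\cdot)$ are the state and output generated by $x(n)=x$ and the input $v$. For small $\delta$, the part of this expression that is quadratic in $v$ is uniformly negative definite. So $V_n$ is a Hermitian form satisfying the bounds in \eqref{e Lyap}. Restricting the supremum to inputs with $v(n)=\De C(n)x$ gives the decrease in \eqref{e Lyap}.

Suppose now that \eqref{e Lyap} holds at level $r$ for the system of Theorem \ref{t ex}, and write $x=x'+x''\jj$ in \eqref{e quat}. The Hermitian form $\sigma\mapsto r^2|\langle y(n),\sigma\rangle|^2-|\langle v(n),\sigma\rangle|^2$ on $\CC^2$ has trace zero, so it vanishes on both vectors of some orthonormal basis. Thus, after a unitary mixing of the two copies at step $n$, each copy has $|v|=r|y|$. Such mixing preserves $V(x')+V(x'')$ for every Hermitian form $V$. Hence $V_n(x'(n))+V_n(x''(n))$ does not increase, which contradicts the growth of $x$.
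\end{proof}

\subsection{Convolution systems with several disturbance blocks}

Let $Q(n)=K$, $D$ and $E$ be independent of $n$, and let $G(\zeta)=\sum_{j\ge1}L(j,0)\zeta^j$ be the transfer function. In the notation of \cite{BK12}, $G(\zeta)=\zeta\widehat E(\zeta)[I-\zeta\widehat K(\zeta)]^{-1}D$. Put
\[
\bar\mu=\inf_\Theta\max_{|\zeta|=1}\|\Theta G(\zeta)\Theta^{-1}\|,
\]
where $\Theta$ runs over the weights that depend only on the number of the block.

\begin{corollary}\label{c conv}
For a convolution system, $\la=\bar\mu$. If $G$ is rational of McMillan degree $d\ge1$, then $1/\bar\mu\le\rt\le4d/\bar\mu$ for any number of blocks. If $G(\zeta)=\zeta G_1$, then $1/\bar\mu\le\rt\le2/\bar\mu$. Over all convolution systems with scalar blocks and $\bar\mu>0$, the product $\rt\bar\mu$ is unbounded.
\end{corollary}

\begin{proof}
The inequalities $\|\theta Lv\|^2\le c^2\|\theta v\|^2$, taken for all $v$, are linear in $\theta^2$. They remain true when $\theta(n,i)$ is replaced by $\theta(n+k,i)$. A Banach limit in $k$ therefore gives a weight independent of $n$ with the same $c$. So $\la=\bar\mu$. The same argument applies to the family of all $H_\tau$, and for $G=\zeta G_1$ it yields $h=\bar\mu$. The estimates now follow from Theorems \ref{t main} and \ref{t gap}.

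For the last statement, take the system of Theorem \ref{t ex} and form the time-invariant system with $N$ scalar blocks
\[
x^{i+1}(n+1)=A(i)x^i(n)+D(i)v^i(n),\qquad y^i(n)=C(i)x^i(n),\qquad i\in\ZZ/N\ZZ .
\]
Under diagonal disturbances it splits into $N$ time-shifted copies of the periodic system, one for each value of $i-n$ modulo $N$. Hence $\rt\ge1$ and $\bar\mu=\la\ge1/r$.
\end{proof}

\subsection{Differential equations and real disturbances}

\begin{example}
The loss is also unbounded for differential equations, which are the original setting of \cite{HIP89}. Take the system of Theorem \ref{t ex} and use the state $(x,w)\in\CC^{d+1}$. On $[2n,2n+1)$ let
\[
\dot x=0,\qquad\dot w=\De(t)C(n)x .
\]
On $[2n+1,2n+2)$ let there be no input or output, and take a constant coefficient matrix whose exponential is close to the map $(x,w)\mapsto(A(n)x+D(n)w,0)$. This is possible because invertible matrices are dense and have logarithms. The choice is made periodically in $n$.

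With the exact maps one recovers the discrete system with disturbances $\int_{2n}^{2n+1}\De(t)\,dt$. So the transition matrices over some fixed number of periods have norm at most $1/2$ whenever $|\De|\le1$, while the feedback $r\jj$ gives a monodromy operator of spectral radius greater than $1$. Uniform contraction and this instability both persist for sufficiently close approximations. Hence one copy of the differential system has radius at least $1$, and two copies have radius at most $r$. A weighted small-gain bound is the same for one copy and for two, so it cannot exceed $r$.
\end{example}

\begin{example}
The estimates from above require complex disturbances, even for $d=2$. Consider the following circuit of width $2$ with real coefficients, which is a form of the tribes function \cite{BL89}:
\[
f(z)=\frac34\prod_{j=1}^{2^k}\Bigl(1-\prod_{i=1}^k\frac{1+z_{ij}}2\Bigr).
\]
For real $z_{ij}\in[-1,1]$ we have $0\le f\le3/4$. So the associated periodic system is UES under all real disturbances bounded by $1$. If all $z_{ij}$ equal the complex number $e^{\mathrm i\pi/k}-1$, then $f=\frac34(1+2^{-k})^{2^k}\ge\frac32$. Thus $\rt\le\pi/k$, and consequently $\la\ge k/\pi$ and $h\ge\la/4\ge k/(4\pi)$. The real stability radius is therefore not bounded by any constant multiple of $1/h$ or of $d/\la$.
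\end{example}

\begin{thebibliography}{99}

\bibitem{BK12}
E. Braverman, I. Karabash, Structured stability radii and exponential stability tests for Volterra difference systems, arXiv:1210.3250.

\bibitem{WH94}
F. Wirth, D. Hinrichsen, On stability radii of infinite-dimensional time-varying discrete-time systems, IMA J. Math. Control Inform. 11 (1994) 253--276.

\bibitem{CLMR00}
S. Clark, Y. Latushkin, S. Montgomery-Smith, T. Randolph, Stability radius and internal versus external stability in Banach spaces: an evolution semigroup approach, SIAM J. Control Optim. 38 (2000) 1757--1793.

\bibitem{SS04}
A.L. Sasu, B. Sasu, A lower bound for the stability radius of time-varying systems, Proc. Amer. Math. Soc. 132 (2004) 3653--3659.

\bibitem{HIP89}
D. Hinrichsen, A. Ilchmann, A.J. Pritchard, Robustness of stability of time-varying linear systems, J. Differential Equations 82 (1989) 219--250.

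\bibitem{J98}
B. Jacob, A formula for the stability radius of time-varying systems, J. Differential Equations 142 (1998) 167--187.

\bibitem{MT93}
A. Megretski, S. Treil, Power distribution inequalities in optimization and robustness of uncertain systems, J. Math. Systems Estim. Control 3 (1993) 301--319.

\bibitem{Sh94}
J.S. Shamma, Robust stability with time-varying structured uncertainty, IEEE Trans. Automat. Control 39 (1994) 714--724.

\bibitem{T}
S. Treil, The gap between complex structured singular value $\mu$ and its upper bound is infinite, preprint.

\bibitem{F79}
J.J.F. Fournier, On a theorem of Paley and the Littlewood conjecture, Ark. Mat. 17 (1979) 199--216.

\bibitem{F81}
J.J.F. Fournier, Multilinear Grothendieck inequalities via the Schur algorithm, in: 1980 Seminar on Harmonic Analysis, CMS Conf. Proc. 1, Amer. Math. Soc., 1981.

\bibitem{V84}
L.G. Valiant, Short monotone formulae for the majority function, J. Algorithms 5 (1984) 363--366.

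\bibitem{BK10}
E. Braverman, I. Karabash, Bohl--Perron-type stability theorems for linear difference equations with infinite delay, J. Difference Equ. Appl., DOI:10.1080/10236198.2010.531276.

\bibitem{G84}
K. Glover, All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, Internat. J. Control 39 (1984) 1115--1193.

\bibitem{KP70}
S. Kwapie\'n, A. Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, Studia Math. 34 (1970) 43--68.

\bibitem{BL89}
M. Ben-Or, N. Linial, Collective coin flipping, in: Randomness and Computation, Adv. Comput. Res. 5, JAI Press, 1989.

\end{thebibliography}
\end{document}
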